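# A short proof of the logarithmic asymptotics for polynomial threshold functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anthony recently proved that the logarithm of the number of degree-$d$ polynomial threshold functions on the $n$-cube matches the hyperplane-arrangement bound, with relative error $O((\ln n)^2/n)$ uniformly in $d$. We give a short proof. Small degrees are handled by a variance computation modulo a large prime, and large degrees by the entropy of a random greedy basis modulo $2$. Apart from elementary facts, the only input is the textbook sharp-threshold inequality. A separate supplement improves the error to $O(1/n)$, answering a question of Anthony.

## 1. Introduction

For $1\le d\le n$, put
$$N=2^n,\qquad m=m_{n,d}=\sum_{j=0}^d\binom nj,\qquad \alpha=m/N.$$
Let $T_{n,d}$ be the number of functions $\operatorname{sgn}p$ on $\{0,1\}^n$, where $p$ is a real polynomial of degree at most $d$ with no zero on the cube. The cube $\{-1,1\}^n$ gives the same number. The classical arrangement bound [6] is
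$$T_{n,d}\le Q_{n,d}:=2\sum_{i=0}^{m-1}\binom{N-1}{i},$$
so the relative error $E_{n,d}:=1-\ln T_{n,d}/\ln Q_{n,d}$ is non-negative.

**Theorem A** (Anthony [1, Theorem 1]). *There are absolute constants $C,n_0$ such that*
$$0\le E_{n,d}\le C\,\frac{(\ln n)^2}{n}\qquad(n\ge n_0,\ 1\le d\le n).$$
*In particular, $\ln T_{n,d}\sim\ln Q_{n,d}$ uniformly in $d$.*

### Previous work

For $d=1$, Zuev [17] proved $\log_2T_{n,1}\sim n^2$. Kahn, Komlós and Szemerédi [9, Section 4] sharpened this to
$$\log_2T_{n,1}=n^2-n\log_2n+O(n),\tag{1}$$
and Xie [16] proved $T_{n,1}\sim Q_{n,1}$. Baldi and Vershynin [3] obtained $E_{n,d}\to0$ for $d=o(\log n)$. Anthony [2] proved $T_{n,d}\sim Q_{n,d}$ for $d\ge\lceil n/2\rceil$.

To my knowledge, Theorem A is the best bound known for all degrees, and [1] contains its only proof. That proof runs three different counting arguments below $n/2$, through eleven lemmas and three intermediate theorems. It imports the Reed–Muller weight and bias estimates of Sberlo and Shpilka [13], the estimate (1), and the sharp-threshold inequality.

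### What is new

Sections 2–6 prove Theorem A in full. They use no weight-distribution estimates, no Littlewood–Offord theory, and no result of [1], [2] or [9]. We start from the fact that $T_{n,d}$ is at least the number of flats modulo *any* prime (Lemma 1). Two new arguments then do the work.

* **A large prime.** Pairwise independence and Hadamard's inequality give $T_{n,d}\ge\frac12\bigl(N/(4m^{5/2})\bigr)^m$ (Lemma 2). This settles $1\le d\le3\log_2n$. It also gives $\log_2T_{n,d}\sim nm$ for every $d=o(n)$, which includes the asymptotics of Zuev and of Baldi and Vershynin.
* **The prime 2.** A mutual-information inequality shows that the greedy basis for a random ordering of the cube has nearly maximal entropy (Lemma 3). This settles all the remaining degrees, with error $O(1/n)$.

Anthony [1, Section 6] asks whether the logarithmic factors in Theorem A can be reduced. Section 7, which is not needed for Theorem A, removes them.

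**Theorem B.** *There are absolute constants $C,n_0$ such that $E_{n,d}\le C/n$ for all $n\ge n_0$ and $1\le d\le n$.*

This also implies the error bounds of [1, Theorems 3 and 4]. We do not reprove the finer additive estimate for $2\le d\le10^{-4}n$ in [1, Theorem 2].

## 2. Preliminaries

All implied constants are absolute. For a point $x$ of either cube, its *evaluation vector* is
$$a_x=\Bigl(\prod_{i\in J}x_i\Bigr)_{|J|\le d}\in\mathbb Z^m .$$
Its coordinate at $J=\varnothing$ is $1$.

We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms, and use their basic properties [7]. Put
$$h(t)=-t\ln t-(1-t)\ln(1-t),\qquad \varphi(t)=t\ln(e/t).$$
Since $t(1-t)\le-(1-t)\ln(1-t)\le t$, we have $h\le\varphi$ on $[0,1]$ and $\varphi\le2h$ on $[0,\frac12]$. Since $\varphi(t)$ increases and $\varphi(t)/t$ decreases on $(0,1]$,
$$\varphi(s)\le\lambda\varphi(t)\qquad\text{if } s,t\in(0,1],\ \lambda\ge1,\ s\le\lambda t.\tag{2}$$

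Always $Q_{n,d}\le2^N$. If $d<n/2$, then $m\le N/2$, so $2\binom{N-1}{i-1}\le\binom Ni$ for $1\le i\le m$. The usual entropy bound on binomial sums therefore gives
$$\ln Q_{n,d}\le Nh(\alpha)\le m\ln(eN/m)\qquad(d<n/2).\tag{3}$$

A *$t$-random subset* contains each element independently with probability $t$. We use the following standard result, which goes back to Talagrand [15] and to Friedgut and Kalai [8].

**Sharp-threshold inequality** [12, Section 10.3, equation (10.8)]. *Let $X$ be a finite set with $|X|\ge2$. Let $\mathcal A$ be an increasing family of subsets of $X$ that contains $X$ but not $\varnothing$ and is invariant under a transitive permutation group of $X$. Let $\mu(t)$ be the probability that a $t$-random subset lies in $\mathcal A$. Then, for an absolute $c>0$,*
$$\mu'(t)\ge c\,\frac{\ln|X|}{\varphi(t)}\,\mu(t)\bigl(1-\mu(t)\bigr)\qquad(0<t<1).\tag{4}$$

In [12] the denominator is $\varphi(4t(1-t))$, which is at most $4\varphi(t)$ by (2).

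## 3. Flats modulo a prime

Let $(a_x)_{x\in V}$ be a finite family of real vectors. A *sign pattern* is a vector $(\operatorname{sgn}f(a_x))_{x\in V}$, where $f$ is a linear functional that vanishes at no $a_x$. The evaluation vectors of either cube have exactly $T_{n,d}$ sign patterns.

If the vectors lie in $\mathbb Z^m$ and $q$ is prime, a *$q$-flat* is a set of the form $\{x\in V: a_x\bmod q\in W\}$, where $W$ is a subspace of $\mathbb F_q^m$.

**Lemma 1.** *If no $a_x$ is zero modulo $q$, there are at least as many sign patterns as $q$-flats.*

For real flats this is Zuev's inequality (see [3, Lemma 2.2]). The modular form combines the Whitney–Zaslavsky count of chambers [14] with its monotonicity under weak maps [11]. A similar reduction modulo $2$ appears in [4]. Here is a direct proof.

*Proof.* Order $V$. Call $S\subseteq V$ an *NBC set* ("no broken circuit") if, for every $x\in V$, the vectors indexed by $\{x\}\cup\{s\in S:s>x\}$ are linearly independent over $\mathbb R$.

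We claim that every finite family of real vectors has equally many sign patterns and NBC sets. Both numbers are $1$ if $V$ is empty, and both are $0$ if some $a_x=0$. Otherwise let $z=\max V$, and consider the *deleted* family $(a_x)_{x\ne z}$ and the *quotient* family $(a_x+\mathbb Ra_z)_{x\ne z}$.

* A sign pattern of the deleted family is realised by an open convex set of functionals. It extends to $z$ in two ways if this set meets $\{f:f(a_z)=0\}$, that is, if it is also a sign pattern of the quotient family. Otherwise it extends in one way.
* The NBC sets avoiding $z$ are those of the deleted family. The NBC sets containing $z$ are those of the quotient family, with $z$ added.

Both numbers thus satisfy the same recursion, which proves the claim.

Given a $q$-flat $F$, scan it in increasing order. Keep each element whose vector is not spanned modulo $q$ by the earlier ones. The resulting set $S$ is independent modulo $q$, and its span determines $F$.

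Let $x\in V$, and work modulo $q$. If $x\notin F$, then $a_x$ is outside the span of $S$. If $x\in F$, then $a_x$ is a non-zero combination of the vectors indexed by $\{s\in S:s\le x\}$. In both cases $\{x\}\cup\{s\in S:s>x\}$ is independent modulo $q$. It is then independent over $\mathbb R$, since a minor that is non-zero modulo $q$ is non-zero. So $F\mapsto S$ is an injection from $q$-flats to NBC sets. ∎

## 4. Small degrees: a large prime

**Lemma 2.** *If $N\ge8m^2$, then*
$$T_{n,d}\ge\frac12\left(\frac{N}{4m^{5/2}}\right)^m.$$

*Proof.* Take $V=\{-1,1\}^n$. Then $a_x\in\{-1,1\}^m$, and orthogonality of the monomials gives $\frac1N\sum_xa_xa_x^{\mathsf T}=\mathrm{Id}$. By Bertrand's postulate there is a prime $q$, necessarily odd, with
$$\frac N{4m^2}<q\le\frac N{2m^2}.$$
Choose $b\in\mathbb F_q^m$ uniformly, and consider the $q$-flat
$$Z(b)=\{x\in V:b\cdot a_x\equiv0\pmod q\}.$$

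For $x\ne y$, the vectors $a_x,a_y$ are distinct modulo $q$ and share the constant coordinate $1$, so they are linearly independent modulo $q$. The events $x\in Z(b)$ are therefore pairwise independent, each of probability $1/q$. Hence the *real* matrix
$$G=\frac qN\sum_{x\in Z(b)}a_xa_x^{\mathsf T}$$
has mean $\mathrm{Id}$, and each of its entries has variance at most $q/N$. In the Frobenius norm,
$$\mathbb E\,\|G-\mathrm{Id}\|^2\le m^2q/N\le\tfrac12 .$$
By Markov's inequality, at least half of all $b$ satisfy $\|G-\mathrm{Id}\|<1$, which makes $G$ invertible.

Fix such a $b$. Then $Z(b)$ contains $m$ points whose vectors are the rows of a $\pm1$ matrix $M$ with $\det M\ne0$. Every $b'$ with $Z(b')=Z(b)$ solves $Mb'\equiv0\pmod q$. This system has $q^r$ solutions, where $r$ counts the diagonal entries of the Smith normal form of $M$ that are divisible by $q$. Thus $q^r$ divides $\det M$, and Hadamard's inequality gives
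$$q^r\le|\det M|\le m^{m/2}.$$
So there are at least $\frac12q^m/m^{m/2}$ distinct $q$-flats. Apply Lemma 1. ∎

## 5. Large degrees: a random greedy basis

In this section $1\le d<n/2$, $V=\mathbb F_2^n$, and all linear algebra is over $\mathbb F_2$. The vectors $a_x$ span $\mathbb F_2^m$, because the multilinear monomials are linearly independent functions on $V$.

A relation $\sum_{x\in S}a_x=0$ says that every polynomial of degree at most $d$ sums to zero over $S$. Affine substitutions do not raise degrees. So these relations are preserved by the affine group of $V$, which is doubly transitive.

Give the points $x\in V$ independent uniform labels $\tau_x\in[0,1]$, and define
$$B=\bigl\{v\in V: a_v\notin\operatorname{span}(a_x:\tau_x<\tau_v)\bigr\}.$$
Almost surely $B$ indexes a basis, so $|B|=m$.

**Lemma 3.** $H(B)\ge(1-O(1/n))\,Nh(\alpha)$.

*Proof.* Let $u(t)=\Pr(v\in B\mid\tau_v=t)$. This is the probability that $a_v$ is not spanned by a $t$-random subset of $V\setminus\{v\}$. It is non-increasing in $t$ and, by symmetry, does not depend on $v$. Hence
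$$\int_0^1u(t)\,dt=\Pr(v\in B)=\alpha.\tag{5}$$

*Step 1: mutual information.* Fix any order on $V$. Since the labels are independent, $I(B;\tau_v)\le I(B;\tau_v\mid(\tau_x)_{x<v})$. By the chain rule, the right-hand sides sum to $I(B;\tau)=H(B)$. Therefore
$$H(B)\ge\sum_vI(B;\tau_v)\ge\sum_vI(\mathbf 1_{v\in B};\tau_v)=Nh(\alpha)-N\int_0^1h(u(t))\,dt.$$
It remains to show that the last integral is $O(h(\alpha)/n)$.

*Step 2: a tail bound.* For $0<t<1$, put $j=\lfloor t/(e\alpha)\rfloor$. We claim that $u(t)\le e^{-j}$. This is trivial if $j=0$. Otherwise (5) and monotonicity give $u(e\alpha)\le1/e$. A union of $j$ independent $e\alpha$-random sets is $t'$-random for some $t'\le t$, and it fails to span $a_v$ only if each of the $j$ sets fails. So $u(t)\le u(t')\le e^{-j}$, as claimed.

It follows that $t\le e\alpha(j+1)\le e\alpha\ln(e/u(t))$. By (2) and $\varphi(\alpha)\le2h(\alpha)$,
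$$\varphi(t)\le2e\,h(\alpha)\ln\frac e{u(t)}.\tag{6}$$

*Step 3: the sharp threshold.* The subsets of $V\setminus\{v\}$ that span $a_v$ form an increasing family. It is invariant under the stabiliser of $v$, which is transitive on $V\setminus\{v\}$. It omits $\varnothing$ because $a_v\ne0$, and it is non-empty by (5). So (4) applies with $\mu=1-u$ and $|X|=2^n-1$. Combined with (6), it gives
$$1\le\frac{C_1h(\alpha)}n\cdot\frac{\ln(e/u(t))}{u(t)(1-u(t))}\,\bigl(-u'(t)\bigr)\qquad(0<t<1)$$
for an absolute constant $C_1$. Multiply by $h(u(t))$, integrate, and substitute $z=u(t)$:
$$\int_0^1h(u(t))\,dt\le\frac{C_1h(\alpha)}n\int_0^1\frac{h(z)\ln(e/z)}{z(1-z)}\,dz .$$
The last integrand is $O(\ln^2z)$ near $0$ and $O(|\ln(1-z)|)$ near $1$, so its integral is a finite absolute constant. ∎

Combining (5) with double transitivity and a sharp threshold is an idea of Kudekar et al. [10]. Anthony [1] also uses it near $d=n/2$, together with a different entropy argument. Step 2 is the argument of Bollobás and Thomason [5].

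We now pass from $B$ to a flat by random deletion, adapting [1, Lemma 1]. For $v\notin B$, let $D_v$ be the unique subset of $B$ with $a_v=\sum_{x\in D_v}a_x$. Then
$$|D_v|\ge2^d.\tag{7}$$
To see this well-known bound, let $p$ be a product of $d$ independent affine functions, each uniform among those equal to $1$ at $v$. Always $\sum_{x\in D_v}p(x)=p(v)=1$, so $p(x)=1$ for some $x\in D_v$. For each fixed $x\ne v$ this has probability $2^{-d}$, and the union bound gives (7).

**Lemma 4.** *Let $g\ge n$, and suppose that*
$$\Pr(v\notin B\text{ and }|D_v|<g)\le1/N\qquad\text{for all }v\in V.\tag{8}$$
*Then $\ln T_{n,d}\ge H(B)-n^2m/g-2n$.*

By (7), the hypothesis (8) holds automatically when $g\le2^d$. This is the only case needed for Theorem A.

*Proof.* Delete each element of $B$ independently with probability $n/g$, and let $F$ be the $2$-flat spanned by the rest. A point $v\in B$ lies outside $F$ exactly when it is deleted. A point $v\notin B$ lies in $F$ exactly when nothing in $D_v$ is deleted. If $|D_v|\ge g$, that has probability at most $e^{-n}\le1/N$. Hence
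$$\Pr(v\in B\triangle F)\le\delta:=\frac{n\alpha}g+\frac2N .$$
Here $\delta\le1$ and $\ln(e/\delta)\le\ln(eN/2)\le n$. The sets $F$ and $B\triangle F$ together determine $B$. So subadditivity of entropy and Lemma 1 give
$$H(B)\le H(F)+H(B\triangle F)\le\ln T_{n,d}+N\varphi(\delta)\le\ln T_{n,d}+nN\delta,$$
and $nN\delta=n^2m/g+2n$. ∎

## 6. Proof of Theorem A

Let $n$ be large.

**Case $1\le d\le3\log_2n$.** Here $\ln m\le d\ln(n+1)=O((\ln n)^2)$, so Lemma 2 applies. It gives $\ln T_{n,d}\ge m\ln N-O(m\ln m)$, while (3) gives $\ln Q_{n,d}\le m\ln N$. Thus
$$E_{n,d}=O\!\left(\frac{\ln m}n\right)=O\!\left(\frac{(\ln n)^2}n\right).$$

**Case $3\log_2n<d<n/2$.** Apply Lemma 4 with $g=n^3\le2^d$. The loss $m/n+2n$ is $O(m/n)$ because $m\ge\binom n2$. Also $m\le N\varphi(\alpha)\le2Nh(\alpha)$. So Lemma 3 gives
$$\ln T_{n,d}\ge(1-O(1/n))\,Nh(\alpha),\tag{9}$$
and $E_{n,d}=O(1/n)$ by (3).

**Case $d\ge n/2$.** Put $d_0=\lceil n/2\rceil-1$. Then $\alpha_0:=m_{n,d_0}/N=\frac12-O(n^{-1/2})$, so $h(\alpha_0)=\ln2-O(1/n)$. By (9) at degree $d_0$,
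$$\ln T_{n,d}\ge\ln T_{n,d_0}\ge(1-O(1/n))\,N\ln2 .$$
Since $Q_{n,d}\le2^N$, again $E_{n,d}=O(1/n)$.

This completes the proof of Theorem A. ∎

## 7. Supplement: removing the logarithms

Section 6 already gives $E_{n,d}=O(1/n)$ for $d>3\log_2n$. For smaller $d\ge2$, we show that $D_v$ almost always has size at least of order $n^2$. We keep the notation of Section 5 and use two more elementary facts.

* A non-zero polynomial function of degree at most $d$ on $\mathbb F_2^n$ is non-zero at $2^{n-d}$ or more points.
* (Sauer–Shelah.) A subset of $\{0,1\}^k$ with more than $\sum_{i<\ell}\binom ki$ points takes all $2^\ell$ patterns on some $\ell$ coordinates.

**Lemma 5.** *If $n$ is large and $2\le d\le3\log_2n$, then (8) holds with $g=n^2/1000$.*

*Proof.* By symmetry take $v=0$. Put $K=2^{d+1}m$, so that $g\le K\le e^{O((\ln n)^2)}$, and let $U=\{x:\tau_x\le K/N\}$. By the first fact, the probability that some non-zero polynomial of degree at most $d$ vanishes on $U$ is at most $2^me^{-2m}=o(1/N)$. Outside this event $U$ spans $\mathbb F_2^m$, so $B\subseteq U$.

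The size of $D_0$ is odd, by the constant coordinate, so it is at least $5$ by (7). Let $P_s$ be the probability that
$$a_{x_1}+\dots+a_{x_s}=a_0\tag{10}$$
for independent uniform $x_1,\dots,x_s\in V$. At most $N^sP_s/s!$ sets of size $s$ have sum $a_0$, and each lies in $U$ with probability $(K/N)^s$. It therefore suffices to prove
$$\sum_{5\le s\le g}\frac{K^s}{s!}P_s=o(1/N).\tag{11}$$

Put $k=\lfloor n/2\rfloor$. Let $w_i$ be the vector of monomials of degree at most $d-1$ in the first $k$ coordinates of $x_i$, and let $\rho$ be the rank of $w_1,\dots,w_s$. Equation (10) implies $\sum_i(x_i)_jw_i=0$ for each coordinate $j>k$. Given the $w_i$, these $n-k\ge k$ events are independent, each of probability $2^{-\rho}$. Hence $P_s\le\mathbb E\,2^{-k\rho}$.

Put $\ell=\lfloor k/10\rfloor$ and $R=m_{\ell,d-1}$. We have $\sum_{i<\ell}\binom ki\le e^{kh(1/10)}\le2^{k/2}$. By Sauer–Shelah, the monomial vectors of any set of more than $2^{k/2}$ points of $\{0,1\}^k$ have rank at least $R$. So a fixed subspace of dimension less than $R$ contains $w_i$ with probability at most $2^{-k/2}$.

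If $\rho=r<R$, then $s-r$ of the $w_i$ lie in the span of their predecessors, and each of these spans has dimension less than $R$. Thus $\Pr(\rho=r)\le\binom sr2^{-k(s-r)/2}$ for $r<R$, and
$$P_s\le2^{-kR}+\sum_{r=0}^s\binom sr2^{-k(s-r)/2-kr}\le2^{-kR}+\bigl(2^{1-k/2}\bigr)^s .$$
Since $g\le K$, we have $\sum_{s\le g}K^s/s!\le(eK/g)^g$. The sum in (11) is therefore at most
$$(eK/g)^g\,2^{-kR}+\sum_{s\ge5}\bigl(2^{1-k/2}K\bigr)^s .$$
The geometric series is $N^{-5/4+o(1)}$. The first term is $e^{-\Omega(n^2)}$, as we now check.

* If $d=2$, then $K\sim4n^2$ and $R\sim n/20$. For large $n$ this gives $g\ln(eK/g)<0.01n^2$ and $kR\ln2>0.017n^2$.
* If $d\ge3$, then $g\ln(eK/g)=O(n^2(\ln n)^2)$, while $kR\ge k\binom\ell2=\Omega(n^3)$.

This proves (11). ∎

*Proof of Theorem B.* For $d=1$, compare (1) with $\log_2Q_{n,1}=n^2-n\log_2n+O(n)$. This is our only use of [9]. For $2\le d\le3\log_2n$, Lemmas 3–5 give
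$$\ln T_{n,d}\ge(1-O(1/n))\,Nh(\alpha)-O(m).$$
In this range $Nh(\alpha)\ge m\ln(N/m)\ge mn/2$, so $E_{n,d}=O(1/n)$ by (3). Section 6 covers all larger degrees. ∎
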